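# Exact Strong-Disorder Fixed Points and a Zeno Transition in the Monitored Disordered XX Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real-space renormalization group (RSRG) study of the disordered XX chain under random $X$ and $Y$ measurements recently found a new line of strong-disorder fixed points. The line was obtained approximately, for finely tuned chains, and was conjectured to combine an area law with $1/r^3$ correlations. We solve its flow exactly for general initial distributions. The line is attractive and obeys an area law, but it contains no long-range pairs. Without using RSRG, we prove that its mean correlations decay exponentially at sufficiently strong disorder. We then determine the slow spectrum of the full many-body Lindbladian, with no tuning and at every measurement strength. We obtain the exact dynamical exponent, the limiting eigenvalue statistics and the late-time autocorrelations. Broadening the distribution of measurement rates drives a sharp relaxation transition into a Zeno regime, observable without post-selection.

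## I. Introduction

The RSRG treats quenched disorder by repeatedly eliminating the strongest coupling [1,2]. It has been extended to excited states [3] and to measurement-induced transitions in circuits with random measurement rates [4].

Tiwary and Moore [5] applied it to a random XX chain whose $X$ and $Y$ measurement outcomes are discarded. They mapped the Lindbladian to a spin ladder and followed a long-lived, fast-oscillating mode. Suitably tuned chains enter an "all-2s" basin, which hosts a new line of fixed points. They found this line from an ansatz that treats rungs and bonds as independent, and they supported its stability numerically. They predicted an area law together with $1/r^3$ mean correlations, and noted the tension between the two.

Related Griffiths fixed points occur in Heisenberg ladders [6] and disordered bosons [7], and their link to extreme-value statistics is familiar [8]. Dissipative chains have been studied extensively with uniform rates [9,10]. Hypocoercivity methods give rigorous mixing bounds when some sites are undamped [11,12]. These bounds are one-sided, and the rate obtained for periodic noise patterns in [12] falls as $N^{-2}$. An exact exponent requires estimates that lose no power of $N$. We know of no earlier rigorous determination of the slow spectrum of this model.

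We strengthen the main result of [5] in three ways:

1. We solve the all-2s flow exactly, keeping all correlations between couplings (Theorem 1).
2. We disprove the $1/r^3$ law for the ladder itself, without decimation (Theorem 2).
3. We prove that the same dynamical exponent governs the untuned microscopic chain, up to a transition that we locate exactly (Theorem 3).

Section II defines the model and Sec. III identifies an invariant of the decimation rules. Section IV presents the fixed points. The longer proofs are in the appendices.

## II. Setup

On a ring of $N$ spins let $H=-\sum_iJ_i(X_iX_{i+1}+Y_iY_{i+1})$ and
$$\mathcal L\rho=-i[H,\rho]+\sum_i\frac{p_i}{2}\left(X_i\rho X_i+Y_i\rho Y_i-2\rho\right).\tag{1}$$
We use the inner product $\langle O,O'\rangle=2^{-N}\operatorname{tr}O^\dagger O'$ and the norms it induces. Write $\mathcal L=A-D$, where $A=-i[H,\cdot]$ is anti-Hermitian and $D=\sum_ip_iw_i$. On a Pauli string, $w_i$ equals $0,1,1,2$ when site $i$ carries $\mathbb 1,X,Y,Z$ respectively.

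The all-2s ladder of [5] has two spins $a_i,b_i$ on rung $i$. With $\mathsf B_{cd}=X_cX_d+Y_cY_d$, its generator is, up to a constant,
$$\mathcal L_2=\sum_iv_i\mathsf B_{a_ib_i}+\sum_iJ_i\sum_{c\in\{a_i,b_i\}}\ \sum_{d\in\{a_{i+1},b_{i+1}\}}\mathsf B_{cd}.\tag{2}$$
Here $v_i=p_i/2$ and $J_i$ are effective couplings. The mode of interest is the top eigenstate of $\mathcal L_2$. We call the four bonds of strength $J_i$ cell $i$.

Throughout, $\mathbb E$ is the disorder average and $\sim$ means that a ratio tends to one. The constants $C,c>0$ may change from line to line.

## III. RSRG Decimation Rules

Let $\Omega=\max\{v_i,J_i\}$, with ties resolved in favor of rungs. Decimating a rung removes one site, and decimating a bond removes a pair. The adjacent bonds $J_L,J_R$ merge, and the adjacent rungs grow. Tables I and II of [5] give
$$J'=\lambda\frac{J_LJ_R}{\Omega},\qquad v_{L,R}\to v_{L,R}+\lambda'\frac{J_{L,R}^2}{\Omega},\tag{3}$$
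with $(\lambda,\lambda')=(4,4)$ for a rung and $(7/2,\,5/\sqrt2)$ for a bond.

**Lemma 1.** Every generated bond satisfies $J'^2\le v_Lv_R$ for as long as it exists. It is therefore never decimated, and only original nearest neighbors form pairs.

*Proof.* In both cases $\lambda\le\lambda'$, so the inequality holds when the bond is created. Rungs never decrease, so it persists. Hence $J'\le\max(v_L,v_R)$. ∎

The $1/r^3$ law was inferred from rare long pairs. Lemma 1 shows that these appear only when $J'$ is treated as independent of $v_L$ and $v_R$.

At strong disorder one drops factors of order one, as in the flow equations of [5]. The rules become
$$J'=J_LJ_R/\Omega,\qquad v_{L,R}\to\max\left(v_{L,R},\,J_{L,R}^2/\Omega\right).\tag{4}$$
Lemma 1 still holds. A generated bond now never changes a rung either, since $J'^2/\Omega\le v_Lv_R/\Omega\le\min(v_L,v_R)$. Generated bonds thus have no influence on which sites are removed, or when.

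## IV. Fixed Points

### A. The all-2s basin

Take independent initial couplings at most 1, with a common continuous law for the bonds and a common law for the rungs. Set
$$\Gamma=-\ln\Omega,\quad s_i=-\ln J_i,\quad\tau_i=-\ln v_i,\quad F(\Gamma)=\mathbb P(s_i>\Gamma),\quad G(\Gamma)=\mathbb P(\tau_i>\Gamma).$$

**Theorem 1.** Under the rules (4), the following hold in the thermodynamic limit.

(a) The surviving fraction of sites is $n=Gu^2$, where
$$u(\Gamma)=F(\Gamma/2)-\int_{\Gamma/2}^{\Gamma}G(2s-\Gamma)\,u(2s-\Gamma)\,|dF(s)|.\tag{5}$$

(b) Suppose $F\sim c_Fe^{-f\Gamma}$ and $G\sim c_Ge^{-g\Gamma}$, with $f>0$ and $g\ge0$. Then $n\sim Ce^{-\Gamma/z}$ with $1/z=f+g$. The law of $\ln(\Omega/v)$ on surviving rungs converges to the exponential law of rate $f+g$.

(c) If $F=e^{-f\Gamma}$ and $G=e^{-g\Gamma}$, put $\phi=f/(f+g)$ and $x=e^{-(f+g)\Gamma}$. Then $n=xe^{-\phi(1-x)}$, and the mean of $\ln(\Omega/J)$ over current bonds is $1/(fx)$. The mean operator entanglement of the final mode across a cut is
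$$\overline S=\tfrac32\ln2\,\left[1-\frac{1-e^{-\phi}}{\phi}\right].\tag{6}$$

*Proof.* We use a shielding argument, as in random sequential adsorption [13]. Let $T_i$ be the value of $\Gamma$ at which site $i$ is removed from the half-ladder $j\ge i$. While $i$ survives, the sites to its right evolve as if it were absent.

If $s_i<T_{i+1}$, the bond would remove $i$ at $\Gamma=s_i$. Otherwise the removal of $i+1$ gives $i$ a rung due for decimation at $2s_i-T_{i+1}$. Thus
$$T_i=\min(\tau_i,U_i),\qquad U_i=\max(s_i,\,2s_i-T_{i+1}).\tag{7}$$
The recursion forgets its boundary condition wherever $\tau_i<s_i$ or $s_i<\min(\tau_{i+1},s_{i+1})$. Such sites have positive density, so the thermodynamic limit exists.

(a) Put $u(\Gamma)=\mathbb P(U_i>\Gamma)$. Then $\mathbb P(T_i>\Gamma)=Gu$, and conditioning on $s_i$ gives (5). A bulk site is removed at the minimum of $\tau_i$ and two independent copies of $U_i$, so $n=Gu^2$.

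(b) Equation (7) also gives $u(\Gamma)=\mathbb E\,F\big(\tfrac12[\Gamma+\min(T,\Gamma)]\big)$. By dominated convergence, $u\sim c_Fe^{-f\Gamma/2}\,\mathbb Ee^{-fT/2}$, which gives the asymptotics of $n$.

Original bonds survive with density $F(Gu)^2=FGn=o(n)$. A site with no original bond keeps its rung unchanged until it is removed. The limiting tail of $\ln(\Omega/v)$ is therefore $\lim n(\Gamma+\zeta)/n(\Gamma)=e^{-(f+g)\zeta}$.

(c) With $u=e^{-f\Gamma/2}y$, Eq. (5) becomes $y'=-\frac f2e^{-(f+g)\Gamma}y$ with $y(0)=1$. This gives $n$.

Each removed site lowers $-\sum\ln J$ by its removal time. The mean of $\ln(\Omega/J)$ is thus $\big(\mathbb Es-\int_0^\Gamma n\big)/n=1/(fx)$.

The density of pairs is
$$\int(Gu)^2\,|dF|=\phi\int_0^1xe^{-\phi(1-x)}dx=1-\frac{1-e^{-\phi}}\phi.$$
A pair is in the mode $\mathbb 1+\sqrt2(\sigma^+\sigma^-+\sigma^-\sigma^+)$. Its Schmidt weights are $\frac12,\frac14,\frac14$, so its entropy is $\frac32\ln2$. ∎

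The family studied in [5] is $f=g=1/\Gamma_0$. Its dynamical exponent and the growth of its bond width turn out to be exact. The number of pairs across a cut is $2e^{-1/2}-1$ rather than $1/2$. Part (b) proves the attraction observed there numerically, including the start with all $v_i=0$, which is $g=0$.

### B. Correlations without decimation

Corrections to RSRG could in principle restore a power law. The next result excludes this at strong disorder. Expectations are taken in the state proportional to $e^{t\mathcal L_2}$ as $t\to\infty$.

**Theorem 2.** There is an absolute constant $C_0$ with the following property. On any open ladder (2) with $0<J_l\le1$ and $0\le v_l\le1$, spins $c,d$ on rungs $i<j$ satisfy
$$|\langle Z_cZ_d\rangle|\le\langle X_cX_d\rangle=\langle Y_cY_d\rangle\le\sum_{k\le i}\prod_{l=k}^{j-1}R_l,\qquad R_l=\frac{C_0J_l}{v_l+J_l^3}.\tag{8}$$
Suppose the pairs $(J_l,v_l)$ are i.i.d., $\mathbb E\ln R_l<0$, and $J_l$ has some finite negative moment. Then $\mathbb E\langle X_cX_d\rangle$ decays exponentially in $j-i$, uniformly in the length of the ladder.

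The proof is in Appendix A. For the laws of Theorem 1(c),
$$\mathbb E\ln R_l\le\ln C_0-\frac1f+\frac1{g+f/3}.$$
On the family of [5] the right side is $\ln C_0-\Gamma_0/4$. The $1/r^3$ law therefore fails for all large $\Gamma_0$, which is the regime where RSRG is meant to apply.

### C. The untuned chain and the Zeno transition

We return to the microscopic Lindbladian (1). Let $J_i\in(0,1]$ and $p_i>0$ be independent i.i.d. families. Assume that as $s\to0$,
$$\mathbb P(J<s)\sim c_Js^f,\qquad\mathbb P(p<s)\sim c_ps^g,\qquad\mathbb P(p>1/s)\sim c_\infty s^h,$$
with $f,g,h>0$. Bounded rates are also allowed, and we then write $h=\infty$. The disorder need not be strong. Define
$$\nu=\min(f/2,h),\qquad\boxed{\ \theta\equiv1/z=g+\min(f,2h)\ }.\tag{9}$$

Number the sites on one side of a given site $1,2,\dots$, with $J_k$ joining $k$ to $k+1$. Set
$$\chi=\cfrac1{r_1+\cfrac{4J_1^2}{r_2+\cfrac{4J_2^2}{r_3+\cdots}}},\qquad r_k=p_k+2\sum_{1\le j<k}p_j.\tag{10}$$
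The fraction converges by the Seidel–Stern theorem, since $r_k\ge p_1$ and $J_k\le1$. With one such fraction for each side, the renormalized rate of site $x$ is
$$\gamma_x=p_x+4J_{x-1}^2\chi_x^{\rm left}+4J_x^2\chi_x^{\rm right}.\tag{11}$$
We show in Appendix C that $\mathbb P(\gamma_x<s)\sim\mathcal N(s)$, where
$$\mathcal N(s)=c_p\frac{g!\,(\nu!)^2}{\theta!}\Lambda(s)^2s^\theta,\qquad\Lambda(s)=4^{-\nu}\begin{cases}c_J\,\mathbb E\chi^{-\nu},&2h>f,\\ \nu c_Jc_\infty\ln(1/s),&2h=f,\\ c_\infty\,\mathbb EJ^{-2\nu},&2h<f.\end{cases}\tag{12}$$
Factorials of nonintegers are defined by Euler's gamma function.

**Theorem 3.** Let $\epsilon_N\to0$ solve $N\mathcal N(\epsilon_N)=1$. Let $E_1<E_2<\cdots$ be a Poisson process with an average of $s^\theta$ points in $[0,s]$.

(a) Fix $K>0$. The eigenvalues of $\mathcal L/\epsilon_N$ with real part above $-K$, counted with multiplicity, converge in distribution to those of the numbers
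$$-\sum_kw_kE_k,\qquad w_k\in\{0,1,1,2\},$$
that exceed $-K$. In particular, the Liouvillian gap $\Delta$ obeys $\mathbb P(\Delta>s\epsilon_N)\to e^{-s^\theta}$.

(b) In the infinite chain, as $t\to\infty$,
$$\mathbb E\langle X_0,e^{t\mathcal L}X_0\rangle\sim\theta!\,\mathcal N(1/t),\qquad\mathbb E\langle Z_0,e^{t\mathcal L}Z_0\rangle\sim2^{-\theta}\theta!\,\mathcal N(1/t).$$

(c) In the infinite chain, single-site Pauli operators satisfy $\mathbb E\sup_{t\ge0}|\langle O'_r,e^{t\mathcal L}O_0\rangle|\le Ce^{-c|r|}$.

For $2h>f$, which includes all bounded rates, $1/z=f+g$. This is the all-2s formula of Theorem 1, now with the microscopic exponents. Multiplying all measurement rates by any $\beta>0$ leaves $z$ unchanged.

The shape of the rate distribution does produce a transition. For $2h>f$, the slow spins are isolated by weak bonds. For $2h<f$, they are isolated by very frequently measured neighbors, through the Zeno effect [14]. At $h=f/2$ the exponent $z$ has a kink. There the gap scales as $(N\ln^2N)^{-z}$ and the autocorrelations as $t^{-1/z}\ln^2t$.

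The proof rests on a decimation with a controlled error. For neighbors $x,y$ put $\xi_{xy}=J_{xy}^2/(1+p_y)$. Given a scale $\epsilon$ and $\ell=\epsilon^{1-\delta}$, call $x$ a *trap* if $p_x\le\ell$ and $\xi_{xy}\le\ell$ for both neighbors.

Let $\mathcal T$ be the set of traps, and let $P$ project onto strings supported in $\mathcal T$. Define $\mathcal L_{\mathcal T}=-\sum_{x\in\mathcal T}\gamma_xw_x$, with the fractions in (11) stopped just before the next trap.

**Proposition 4.** There are $\delta,\eta,\sigma>0$ such that, for small $\epsilon$ and $N\ge\ln(1/\epsilon)$, the following holds outside an event of probability at most $N\epsilon^{\theta+\sigma}$. With $t_1=10^4\epsilon^{\eta-1}$, for all $t\le2/\epsilon$,
$$\|e^{t\mathcal L}-e^{t\mathcal L_{\mathcal T}}P\|\le2^{1-t/t_1}+3\epsilon^{2/5}\,\mathbf 1_{\mathcal T\ne\emptyset}.\tag{13}$$

The norm is taken on the full $4^N$-dimensional operator space. Appendix B proves the proposition, and Appendix C deduces Theorem 3.

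## V. Conclusion

The all-2s fixed points form an attractive Griffiths line with an area law and short-ranged correlations, which resolves the tension noted in [5]. Their dynamical exponent also describes the exact slow spectrum of the untuned chain, until the Zeno mechanism takes over. The autocorrelations in Theorem 3 can be measured by polarizing one spin in an otherwise mixed chain. Their ratio tends to $2^{-1/z}$.

These results have limits. The area law (6) is exact within the decimation scheme, and we have not proved it for the undecimated ladder. The constant in Theorem 2 is large and unoptimized. We take the tuned route from the chain to the all-2s ladder from [5]. Theorem 3 concerns the slow end of the spectrum, so it does not address how the fast-oscillating mode depends on $\beta$. The transition it describes is in relaxation, since the steady state is always maximally mixed.

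## Appendix A: Proof of Theorem 2

Comparison with percolation is an established tool for disordered quantum Ising models [15]. The additional step here is that three links of a cell can imitate a rung.

**1. Loops.** We use the loop representation of [16, Sec. 3] with spin $1/2$ and $u=1/2$. Its Trotter derivation applies bond by bond to unequal couplings. Take periodic time of length $2M$. Each bond carries Poisson crosses and double bars ("links"), each type at a rate equal to its coupling. Configurations are weighted by $2^{\#\text{loops}}$.

Then $\langle X_cX_d\rangle=\langle Y_cY_d\rangle$ is the probability that $(c,0)$ and $(d,0)$ lie on one loop. This probability also bounds $|\langle Z_cZ_d\rangle|$.

Adding a link changes the number of loops by at most one. Fix the links outside a region of Poisson mass $m$. Relative to leaving the region empty, its nonempty configurations then have total weight at most $e^{2m}-1$.

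**2. Cuts.** A double bar on rung $i$ stops loops from passing vertically along that rung. Now consider the time-ordered triple consisting of a cross on $b_ia_{i+1}$, a double bar on $a_ia_{i+1}$, and a cross on $b_ia_{i+1}$. It joins $a_i$ to $b_i$ both below and above, and it lets $a_{i+1}$ pass through. It is therefore equivalent to a double bar on rung $i$.

In each window $[k,k+1)$, make an *attempt* at every $i\equiv k\pmod 2$. The attempt succeeds if two conditions hold:

- The links touching rungs $i,i+1$ in that window are exactly one double bar on rung $i$, or exactly the triple.
- An independent fair coin shows heads.

Define percolation on sites $(i,n)$ as follows. The vertical edge from $(i,n)$ to $(i,n+1)$ is closed if the attempt at $i$ in $[2n,2n+2)$ succeeds. The horizontal edge from $(i,n)$ to $(i+1,n)$ is open if cell $i$ has a link in $[2n-1,2n+1)$ that is not part of a successful triple.

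Any such link spoils the attempt made in its window at $i$ or $i+1$. Its two ends are thus joined to $(i,n)$ and $(i+1,n)$ without crossing a cut. Hence a loop connection implies an open path.

**3. Comparison with independent edges.** Condition on the outcomes of all attempts but one. Empty the region of that attempt, and set the coins of failed adjacent attempts to tails. This preserves the conditioning and costs a bounded factor. Inserting one of the two patterns then has relative weight at least $v_i/2+J_i^3/48$. So the attempt succeeds with conditional probability at least $\delta_i=c(v_i+J_i^3)$.

Next condition on all outcomes and on all horizontal edges but one. Delete the links that open this edge, and set the coins of the at most three affected failed attempts to tails. The conditioning is again preserved. The odds that the edge is open are at most $8(e^{32J_i}-1)\le CJ_i$.

Reveal the vertical edges first and the horizontal edges second. The process is then dominated by independent percolation with opening probabilities $1-\delta_i$ vertically and $\lambda_i=CJ_i/(1+CJ_i)$ horizontally.

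Independent percolation with probabilities $\tanh K_e$ is dominated by the random-cluster measure of the Ising model with couplings $K_e$ [17]. A union bound over the first edge that enters column $j$ gives
$$\langle X_cX_d\rangle\le\lambda_{j-1}\sum_n\langle\sigma_{i,0}\sigma_{j-1,n}\rangle_{\rm Ising},\tag{A1}$$
where the Ising model lives on the columns up to $j-1$.

**4. The Ising sum.** The transfer matrix [18] is $V_1V_2$, with $V_1=e^{\sum K_k^*Z_k}$ and $V_2=e^{\sum K_kX_kX_{k+1}}$. Here $\tanh K_k=\lambda_k$ and $d_k\equiv\tanh K_k^*=\delta_k/(2-\delta_k)$.

Put $\psi_k=X_k\prod_{k<l<j}Z_l$ and $\bar\psi_k=Z_k\psi_k$. Direct multiplication gives
$$[V_1,\bar\psi_k]=d_k\{V_1,\psi_k\},\qquad[V_2,\bar\psi_k]=-\lambda_{k-1}\{V_2,\psi_{k-1}\},$$
with $\lambda_{k-1}=0$ at the left end.

Let $\Sigma_k$ be the sum of the $2M$ terms obtained by inserting $\psi_k$ in front of one factor $V_1$ or $V_2$ in the numerator of $\operatorname{tr}[X_i(V_1V_2)^M]/\operatorname{tr}(V_1V_2)^M$. Expanding $\operatorname{tr}\big(X_i[(V_1V_2)^M,\bar\psi_k]\big)$ yields
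$$|d_k\Sigma_k-\lambda_{k-1}\Sigma_{k-1}|\le C\,\mathbf 1_{k\le i}.\tag{A2}$$
Indeed, the only leftover terms come from moving $\bar\psi_k$ or $\psi_{k-1}$ past $X_i$, and they vanish for $k>i$. Each is twice the expectation of a Pauli string $S$ that anticommutes with at most one bond of $V_2$. That expectation is at most $\|V_2^{1/2}SV_2^{-1/2}\|\le C$ in modulus.

The sum in (A1) equals $\Sigma_{j-1}/2$. Iterating (A2) proves (8), uniformly in $M$.

Finally, the hypotheses on the disorder give $\mathbb ER_l^a<1$ for some $a\in(0,1)$. Since $\langle X_cX_d\rangle\le1$,
$$\mathbb E\langle X_cX_d\rangle\le\mathbb E\langle X_cX_d\rangle^a\le\sum_{k\le i}(\mathbb ER_l^a)^{j-k}.\qquad∎$$

## Appendix B: Proof of Proposition 4

### 1. Cutting bonds

Let $Q_x$ project onto strings that are nontrivial at $x$, so that $D\ge\sum_xp_xQ_x$. The bond term $A_{xy}$ of $A$ has norm $4J_{xy}$ and annihilates strings trivial at both ends. If $O$ is trivial at $y$, then
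$$A_{xy}O=iJ_{xy}\big([X_x,O]X_y+[Y_x,O]Y_y\big),\qquad\|A_{xy}O\|^2=4J_{xy}^2\langle O,w_xO\rangle.\tag{B1}$$

For $O(t)=e^{t\mathcal L}O$ we have $\frac d{dt}\|O\|^2=-2\|D^{1/2}O\|^2$. More generally, suppose $\dot E=(A'-D)E+R$, with $A'$ anti-Hermitian, $R$ traceless and $E(0)=0$. Then Cauchy–Schwarz gives
$$\|E(t)\|^2+\int_0^t\|D^{1/2}E\|^2\le\int_0^t\|D^{-1/2}R\|^2.\tag{B2}$$

Let $V$ be any sum of bond terms whose end sites all have $p\ge\kappa$. Each site touches at most two of these bonds, so $|\langle O',VO\rangle|\le(8/\kappa)\|D^{1/2}O'\|\|D^{1/2}O\|$. Equivalently,
$$\|D^{-1/2}VO\|\le(8/\kappa)\|D^{1/2}O\|.\tag{B3}$$
Applying (B2) with $R=VO(t)$ gives
$$\|e^{t\mathcal L}O-e^{t(\mathcal L-V)}O\|^2\le32\kappa^{-2}\big(\|O\|^2-\|e^{t\mathcal L}O\|^2\big).\tag{B4}$$
This adapts Haraux's comparison argument for damped waves [19]. The constant does not depend on the number of bonds cut.

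### 2. Scales

Fix $\delta\le1/100$ with $2\delta\theta\le\min(g,1)/200$. Take $\eta>0$ sufficiently small in terms of $\delta,g,\nu$. Take an integer $m\ge2$ with $g\eta\lfloor m/2\rfloor\ge\theta+1$. Constants may depend on these choices. Set
$$\mu=\epsilon^{1/100},\qquad\kappa=\epsilon^\eta,\qquad s=\epsilon^{1-3\eta}.$$

We have $\mathbb E\,\xi_{xy}^{-(\nu-\eta)}<\infty$. Restricted to the event $p_y<b\le1$, this expectation is at most $Cb^g$. Markov's inequality therefore gives, for $u\ne x$,
$$\mathbb P(x\in\mathcal T)\le\epsilon^{\theta-2\delta\theta},\qquad\mathbb P(x\in\mathcal T,\ p_u<\mu)\le C\epsilon^{\theta+g/200}.\tag{B5}$$

Call a site *weak* if $p<\kappa$. Cut every bond that has no weak end, and call the resulting intervals *blocks*. For a block $B$ with generator $\mathcal L_B$, let $\Psi_B$ be the infimum of $\|(\mathcal L_B-i\omega)O\|$ over real $\omega$ and traceless unit $O$.

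We claim that, for some $\sigma>0$, the following hold outside an event of probability $N\epsilon^{\theta+\sigma}$:

- (i) Every block has at most $m$ sites.
- (ii) There are at most $1/\mu$ traps. Every other site within distance $m$ of a trap has $p\ge\mu$, and so is not itself a trap.
- (iii) Every block without a trap has $\Psi_B\ge s$.

A failure of (i) requires $\lfloor m/2\rfloor$ consecutive disjoint pairs of sites, each containing a weak site. This has probability at most $CN\epsilon^{\theta+1}$. Statement (ii) follows from (B5) and Markov's inequality. We prove (iii) next.

### 3. A slow block contains a trap

Suppose $|B|\le m$ and $\|(\mathcal L_B-i\omega)O\|<s$ for a traceless unit $O$. Taking the inner product with $O$ gives $\langle O,DO\rangle\le s$ and $|\omega|\le4m+1$.

Put $q_u=\|Q_uO\|$, with $q_u=0$ outside $B$. Then $p_uq_u^2\le s$. Since $O$ is traceless, some $x_0$ has $q_{x_0}^2\ge1/m$. Hence $p_{x_0}\le ms$, and $x_0$ is weak.

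Let $x\in B$ be weak, let $y$ be a neighbor, and let $y'$ be the next site in the same direction. Let $\Pi$ project onto strings trivial at all $u\ne y$ with $p_u>1$. Then $\|(1-\Pi)O\|^2\le s$, and $\Pi$ commutes with $A_{xy}$. Apply $\Pi Q_y$ to $(\mathcal L_B-i\omega)O$ and estimate each term:

- The terms $D$ and $i\omega$ have norm at most $C(1+p_y)q_y$.
- Bonds not touching $y$ commute with $Q_y$ and contribute at most $Cq_y$.
- The bond $yy'$ contributes at most $4(q_y+q_{y'})$.
- By (B1), the bond $xy$ contributes at least $2J_{xy}(q_x-q_y-\sqrt s)-4q_y$.

So $J_{xy}q_x\le C[(1+p_y)q_y+q_{y'}+\sqrt s]$. Using $p_yq_y^2\le s$,
$$\xi_{xy}\,q_x^2\le C\big(q_y^2+q_{y'}^2+s\big).\tag{B6}$$

If every site of $B$ other than $x_0$ has $p\ge\epsilon^{\delta/2}$, then (B6) gives $\xi_{x_0y}\le Cs\epsilon^{-\delta/2}\le\ell$ on both sides. In that case $x_0$ is a trap.

Otherwise some other site of $B$ has $p<\epsilon^{\delta/2}$. Iterate (B6) to the right from $x_0$, moving each time to whichever of $y,y'$ has the larger $q$. Stop once both have $q^2\le s/\kappa$. Every site visited has $q^2>s/\kappa$ and is therefore weak. We obtain sites $x_0<x_1<\dots<x_k$ in $B$ with
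$$\prod_j\xi_{x_j,x_j+1}\le Cs/\kappa.$$
The same holds to the left.

For each $x_0$ there are boundedly many choices of these sites. All factors in the two products involve distinct couplings, and none involves $p_{x_0}$. By Markov's inequality as in (B5), the probability per site is at most
$$Cs^g(s/\kappa)^{2(\nu-\eta)}\epsilon^{g\delta/2}\le\epsilon^{\theta+g\delta/4}$$
for small $\eta$. This proves the claim. From now on we assume (i)–(iii).

### 4. Dynamics on the traps

Write $\mathcal L=\mathcal L_b-D_{\mathcal T}+A_{\mathcal T}$. Here $\mathcal L_b$ acts on the chain with the traps deleted, $D_{\mathcal T}=\sum_{x\in\mathcal T}p_xw_x$, and $A_{\mathcal T}$ sums the bonds $xy$ with $x\in\mathcal T$.

Number the segment that begins at $y$ as $1,2,\dots$. The strings
$$X_1,\quad Z_1Y_2,\quad Z_1Z_2X_3,\quad\dots$$
span an invariant subspace of $\mathcal L_b$. On it, $-\mathcal L_b$ is tridiagonal, with diagonal entries $r_k$ and antisymmetric off-diagonal entries $\pm2J_k$. The same holds with $X$ and $Y$ exchanged.

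Let $\Phi_y^X=-\mathcal L_b^{-1}X_y$, and define $\Phi_y^Y$ likewise. Then $\langle X_y,\Phi_y^X\rangle=\|D^{1/2}\Phi_y^X\|^2$ equals the terminated fraction (10), which is at most $1/p_y$. Every string in $\Phi_y^{X,Y}$ is nontrivial at $y$. Consequently,
$$\|\Phi_y^{X,Y}\|\le1/p_y,\qquad\|Q_u\Phi_y^{X,Y}\|\le(p_yp_u)^{-1/2}.\tag{B7}$$

On the range of $P$ define $W=\sum W_{xy}$, summed over trap bonds, with
$$W_{xy}O=iJ_{xy}\big([X_x,O]\Phi_y^X+[Y_x,O]\Phi_y^Y\big).$$
By (B1), $\mathcal L_bW=-A_{\mathcal T}P$. Since $[X_x,[X_x,\cdot]]+[Y_x,[Y_x,\cdot]]=4w_x$, we also have $PA_{\mathcal T}W-D_{\mathcal T}P=\mathcal L_{\mathcal T}P$. Hence
$$\mathcal R\equiv\mathcal L(P+W)-(P+W)\mathcal L_{\mathcal T}=(1-P)A_{\mathcal T}W-D_{\mathcal T}W-W\mathcal L_{\mathcal T}.$$

By (ii), $J_{xy}^2/p_y\le2\ell/\mu$ on trap bonds. Thus $\sum\|W_{xy}\|\le C\ell^{1/2}\mu^{-2}$ and $\|D_{\mathcal T}\|+\|\mathcal L_{\mathcal T}\|\le C\ell\mu^{-2}$. The last two terms of $\mathcal R$ therefore contribute at most $C\ell^{3/2}\mu^{-9/2}$ to $\|D^{-1/2}\mathcal R\|$.

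For the first term, split each $(1-P)A_{x'y'}W_{xy}$ using
$$A_{x'y'}=Q_{y'}A_{x'y'}+(1-Q_{y'})A_{x'y'}Q_{y'}.$$

- The first piece produces strings nontrivial at $y'$, on which $D\ge p_{y'}$.
- If $y'\ne y$, the second piece produces strings nontrivial at $y$, on which $D\ge p_y$.
- If $y'=y$, the second piece kills strings containing $Z_y$ and maps the rest into the range of $P$. It contributes nothing.

By (B7), each nonzero piece contributes at most $16J_{xy}J_{x'y'}/(p_y\sqrt{p_{y'}})\le C\ell\mu^{-3/2}$. Summing gives $\|D^{-1/2}\mathcal R\|\le C\ell\mu^{-4}$.

Now apply (B2) to $E=e^{t\mathcal L}(P+W)O-(P+W)e^{t\mathcal L_{\mathcal T}}O$, with $O$ in the range of $P$. For $t\le2/\epsilon$,
$$\|(e^{t\mathcal L}-e^{t\mathcal L_{\mathcal T}})P\|\le2\|W\|+C\sqrt t\,\ell\mu^{-4}\le\epsilon^{2/5}.\tag{B8}$$
The left side vanishes when there are no traps.

### 5. Decay away from the traps

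Wei's theorem [20] states that a contraction semigroup on a Hilbert space with generator $L$ obeys $\|e^{tL}\|\le e^{\pi/2-t\Psi}$. Here $\Psi$ is the infimum of $\|(L-i\omega)O\|$ over real $\omega$ and unit $O$. We apply it to the traceless operators of each trap-free block.

Let $Q$ project onto strings nontrivial on some trap-free block, and let $V$ be the sum of the cut bonds. The cut dynamics is a tensor product of contractions, each preserving the identity and the traceless operators. By (iii),
$$\|Qe^{t_0(\mathcal L-V)}\|\le1/25,\qquad t_0=5/s.$$

By (i) and (ii), $1-P\le Q+D/\mu$. For unit $O$ and $t\ge t_0$, Eq. (B4) then gives
$$\|(1-P)O(t)\|^2\le\frac2{625}+\frac{64}{\kappa^2}\big(\|O(t-t_0)\|^2-\|O(t)\|^2\big)+\frac1\mu\|D^{1/2}O(t)\|^2.$$
The last two terms have time integral at most $64t_0/\kappa^2+1/\mu$. Since $t_1=2000\,t_0/\kappa^2$, some $t\le t_1$ has $\|(1-P)O(t)\|\le1/4$. Evolving from that time with (B8) gives $\|(1-P)e^{t_1\mathcal L}\|\le1/2$.

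By (B8) again, $b_k=\|(1-P)e^{kt_1\mathcal L}\|$ satisfies $b_k\le b_{k-1}/2+\epsilon^{2/5}\mathbf 1_{\mathcal T\neq\emptyset}$. Hence $b_k\le2^{-k}+2\epsilon^{2/5}\mathbf 1_{\mathcal T\neq\emptyset}$.

The adjoint $\mathcal L^\dagger$ differs from $\mathcal L$ only by $J\to-J$, which affects none of these estimates. So $\|e^{t\mathcal L}(1-P)\|$ obeys the same bound with $k=\lfloor t/t_1\rfloor$. Adding (B8) proves (13). ∎

## Appendix C: Proof of Theorem 3

### 1. The tail of the rate

Let $\chi_j$ be the part of (10) that begins with $r_j$. Then $\chi_2\le1/p_1$ and $\chi_j\le(r_{j+1}+\chi_{j+2})/J_j^2$. Iterating,
$$\chi_2\le\frac{nr_{2n}+1/r_{2n}}{\prod_{j=1}^{n-1}J_{2j}^2}.$$

Choose $n$ with $(2n-1)g>\nu$. On the event $p_1<1$ we have $\max_{2\le j\le2n}p_j\le r_{2n}\le2+2\sum_{j=2}^{2n}p_j$. So on this event $\chi_2\le\Xi$, where $\Xi$ is independent of $p_1$ and has all moments below $\nu$.

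For small $\alpha>0$ it follows that $\chi_2^{\nu+\alpha}\le1+p_1^{-2\alpha}\Xi^{\nu-\alpha}$. Thus
$$\mathbb E\chi_2^{\nu+\alpha}\le C,\tag{C1}$$
uniformly over truncations of depth at least $2n$.

Now $1/\chi=p_1+4J_1^2\chi_2$. By (C1), it has the same tail as $p_1$ if $2h\le f$, and it has a moment above $\nu$ if $2h>f$.

Consider the product of the independent variables $1/\chi$ and $1/(4J_0^2)$. Breiman's lemma [21] says that a tail of index $\nu$ is multiplied by the $\nu$th moment of the other factor, provided that factor has a higher moment. This gives $\mathbb P(4J_0^2\chi<s)\sim\Lambda(s)s^\nu$ for $2h\ne f$.

For $2h=f$, the logarithms of the two factors have tails $\sim c_1e^{-\nu x}$ and $\sim c_2e^{-\nu x}$. Their sum has tail $\sim\nu c_1c_2xe^{-\nu x}$, which gives the remaining case.

The three terms in (11) are independent. Multiplying their Laplace transforms and applying Karamata's Tauberian theorem [22] gives
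$$\mathbb P(\gamma_x<s)\sim\mathcal N(s),\qquad\mathbb Ee^{-t\gamma_x}\sim\theta!\,\mathcal N(1/t).\tag{C2}$$

Let $\gamma_x^{(k)}$ be (11) with fractions of depth $k\ge2n$. We need three facts about it.

- It satisfies (C2) up to a factor $\rho_k$, and $\rho_k\to1$ by (C1).
- For even $k$, any rate computed at depths above $k$ lies between $\gamma_x^{(k)}$ and $\gamma_x^{(k+1)}$, because the convergents of (10) alternate.
- For fixed $K$, $\ \mathbb P(\gamma_x^{(k)}\le K\epsilon,\ x\notin\mathcal T)=o(\mathcal N(\epsilon))$.

To see the last fact, use $1/\chi\le p_1+4/p_1$. The event forces $p_1\le C\epsilon^\delta$ on one side. That side then has probability at most $C\epsilon^\nu\,\mathbb E[(1+\chi_2)^\nu;\,p_1\le C\epsilon^\delta]$, which is $o(\epsilon^\nu)$ by (C1).

### 2. The spectrum

Take $\epsilon=\epsilon_N$. Then $N\epsilon^{\theta+\sigma}\to0$, so (13) holds with probability tending to one.

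The sequence $\gamma_x^{(k)}$ has a finite range of dependence. By (B5) and the third fact, two given terms are both below $K\epsilon$ with probability $o(1/N)$. Poisson approximation for locally dependent rare events [23] shows that $\{\gamma_x^{(k)}/\epsilon\}$ converges to a Poisson process with mean count $\rho_ks^\theta$.

By (B5), traps are more than $k+1$ sites apart with probability tending to one. The three facts, with $k\to\infty$, then give $\{\gamma_x/\epsilon\}_{x\in\mathcal T}\to\{E_j\}$ in distribution.

The operator $e^{t\mathcal L_{\mathcal T}}P$ is Hermitian. For $t\in[1/\epsilon,2/\epsilon]$, Eq. (13) places the spectrum of $e^{t\mathcal L}$ in discs of radius $4\epsilon^{2/5}$ about its eigenvalues. Interpolating linearly between the two operators shows that each connected component of the union of discs keeps its eigenvalue count. This identifies the real parts.

If $\lambda$ is an eigenvalue of $\mathcal L$ with $\operatorname{Re}\lambda>-K\epsilon$, then $e^{t\lambda}$ has modulus at least $e^{-2K}$ throughout this time interval. It also stays within $4\epsilon^{2/5}$ of the positive real axis. Hence $\operatorname{Im}\lambda=O(\epsilon^{7/5})$. This proves (a).

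### 3. Locality

Fix $\kappa_0>0$ with $\mathbb P(p\ge\kappa_0)>0$. Among the bonds $(2j-1,2j)$, $j\ge1$, and their mirror images, call a bond *good* if both ends have $p\ge\kappa_0$. These events are independent.

Let $V_k$ be the sum of the $k$th good bond on each side of the origin. Let $I_k$ be the interval they cut out, with $I_0=\{0\}$. Let $\Pi_k$ project onto strings nontrivial outside $I_k$.

For $O(t)=e^{t\mathcal L}O_0$, the vector $E=\Pi_kO$ satisfies
$$\dot E=(\Pi_kA\Pi_k-D)E+\Pi_kV_k(\Pi_{k-1}-\Pi_k)O.$$
Put $e_k=\int_0^\infty\|D^{1/2}\Pi_kO\|^2dt\le1/2$. Equations (B2) and (B3) give $e_k\le C(e_{k-1}-e_k)$. This is a standard hole-filling inequality, and it implies $e_k\le e^{-ck}$.

Since $V_kO=V_k\Pi_{k-1}O$, a second application of (B2) gives
$$\sup_t\|e^{t\mathcal L}O_0-e^{t(\mathcal L-V_k)}O_0\|^2\le Ce^{-ck}.\tag{C3}$$
The second operator is supported in $I_k$ and depends only on the couplings there. So the infinite-chain limit exists. Up to an exponentially small probability, there are at least $cr$ good bonds within distance $r$ on each side. This proves (c).

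### 4. Autocorrelations

Take $\epsilon=1/t$. By (C3), we may replace the infinite chain by a ring of $N=\lceil\ln^2t\rceil$ sites. The mean error is smaller than any power of $t$.

The following contributions to the average are all $o(t^{-\theta})$:

- the exceptional event of Proposition 4;
- the presence of two traps, by (B5);
- the first error term in (13);
- the second error term in (13), whose mean is at most $3N\epsilon^{\theta-2\delta\theta+2/5}$.

What remains for $X_0$ is the mean of $e^{-t\gamma_0}$ on the event that $0$ is the only trap. By the three facts, it lies asymptotically between $\rho_{k+1}$ and $\rho_k$ times $\theta!\,\mathcal N(1/t)$, for even $k$. For the lower bound, first restrict to $\gamma_0^{(k+1)}\le K\epsilon$ and then let $K\to\infty$.

Letting $k\to\infty$ proves (b) for $X_0$. For $Z_0$ the rate is $2\gamma_0$, which supplies the factor $2^{-\theta}$. ∎
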